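\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Refl}{Refl}

\begin{document}

\title{Splitting square sequences and simultaneous reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{square principles, stationary reflection, walks on ordinals}
\subjclass[2020]{03E05}

\begin{abstract}
We give short proofs of the theorems of Hayut and Lambie-Hanson that narrow square
sequences obstruct simultaneous stationary reflection. We also remove their
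cofinality and fullness hypotheses, answering two of their questions.
\end{abstract}
\maketitle

\section{Introduction}

Square sequences are a standard source of stationary sets that fail to reflect, and
the wider the sequence, the less it has to say. For Jensen's square and its
weakenings, this trade-off was analyzed by Cummings, Foreman, and Magidor \cite{CFM}.
Hayut and Lambie-Hanson \cite{HLH} carried out the corresponding analysis for
Todorcevic's $\square(\lambda)$, where no bound on order types is available. In this
paper, we derive their main ZFC results from a single observation about splitting a
stationary set by one ordinal.

Throughout, $\lambda$ is a regular, uncountable cardinal, and ``limit ordinal'' means
nonzero limit ordinal. Stationary subsets of $\lambda$ are taken to consist of limit
ordinals. If $C$ is club in $\beta$, then $\acc(C)$ is the set of limit
$\alpha<\beta$ with $\sup(C\cap\alpha)=\alpha$; it is club in $\beta$ when
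$\cf(\beta)>\omega$. We write $S^\lambda_\omega$ and $S^\lambda_{\geq\kappa}$ for the
sets of ordinals below $\lambda$ of cofinality $\omega$ and of cofinality at least
$\kappa$. The proofs use only Fodor's Lemma and the basic closure properties of the
club filter, for which see \cite{Jech}.

\begin{defn}
A \emph{$\square(\lambda,<\kappa)$-sequence} is a sequence
$\mathcal{C}=\langle\mathcal{C}_\alpha\mid\alpha<\lambda \text{ limit}\rangle$ with the
following properties.
\begin{enumerate}
\item Each $\mathcal{C}_\alpha$ is a nonempty family of fewer than $\kappa$ clubs in
$\alpha$.
\item (Coherence) If $C\in\mathcal{C}_\beta$ and $\alpha\in\acc(C)$, then
$C\cap\alpha\in\mathcal{C}_\alpha$.
\item $\mathcal{C}$ has no \emph{thread}, i.e., no club $D\subseteq\lambda$ satisfies
$D\cap\alpha\in\mathcal{C}_\alpha$ for all $\alpha\in\acc(D)$.
\end{enumerate}
$\square(\lambda,<\kappa)$ says that such a sequence exists. We write
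$\square(\lambda,\kappa)$ for $\square(\lambda,<\kappa^+)$ and $\square(\lambda)$ for
$\square(\lambda,<2)$. The sequence is \emph{full} if, for unboundedly many
$\alpha<\lambda$, the set of $\beta$ with
$\alpha\in\bigcup_{C\in\mathcal{C}_\beta}\acc(C)$ contains a club.
\end{defn}

\begin{defn}
A set $T\subseteq\lambda$ \emph{reflects at} $\delta<\lambda$ if $\cf(\delta)>\omega$
and $T\cap\delta$ is stationary in $\delta$. For stationary $S\subseteq\lambda$,
$\Refl(<\kappa,S)$ says that any fewer than $\kappa$ stationary subsets of $S$ reflect
\emph{simultaneously}, i.e., at a common $\delta$. We write $\Refl(\kappa,S)$ for
$\Refl(<\kappa^+,S)$.
\end{defn}

The following statement collects Theorems 2.8, 2.13, and 2.18 of \cite{HLH}.

\begin{thm}[Hayut and Lambie-Hanson]\label{thm:HLH}
Suppose $S\subseteq\lambda$ is stationary and $\kappa<\lambda$ is an infinite cardinal.
\begin{enumerate}
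\item If $\square(\lambda,<\omega)$ holds, then $\Refl(2,S)$ fails.
\item If $\square(\lambda,<\kappa)$ holds and $S\subseteq S^\lambda_{\geq\kappa}$, then
$\Refl(<\kappa,S)$ fails.
\item If $\kappa$ is uncountable and there is a full
$\square(\lambda,<\kappa)$-sequence, then $\Refl(<\kappa,S)$ fails.
\end{enumerate}
\end{thm}

The original proof of (1) distinguishes three cases according to the order types of
the clubs and modifies the sequence in one of them. It rests on an analysis of finite
covers of a club, two lemmas on weak threads, and Kurepa's theorem on narrow trees.
The original proof of (2) also passes through weak threads and Kurepa's theorem. Our
proofs of (1) and (2) use none of these tools, and each is two paragraphs long.

Question 1 of \cite{HLH} asks whether the extra hypotheses in (2) and (3) can be
dropped, and Question 2 singles out the case of $\square(\omega_2,\omega)$ and
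$\Refl(\aleph_0,S^{\omega_2}_\omega)$. Fuchs \cite[Theorem 3.4]{Fuchs} dropped them at
the cost of replacing $\Refl(<\kappa,S)$ by a stronger, diagonal reflection principle,
and Fuchs and Lambie-Hanson \cite[Theorem 2.1]{FLH} reduced the amount of diagonal
reflection required; see \cite[Section 2.1]{FS} for a recent account. We obtain (3) by
showing that no diagonal reflection is needed. To our knowledge, this is new.

\begin{thm}\label{thm:main}
Suppose $\kappa<\lambda$ is an infinite cardinal and $\square(\lambda,<\kappa)$ holds.
Then $\Refl(<\kappa,S)$ fails for every stationary $S\subseteq\lambda$.
\end{thm}

These results cannot be improved in general. By the forcing constructions of
\cite[Theorems 4.9 and 4.11]{HLH}, relative to large cardinals, $\square(\lambda)$ is
compatible with $\Refl(1,S)$ and, for infinite regular $\kappa<\lambda$,
$\square(\lambda,\kappa)$ is compatible with $\Refl(<\kappa,S)$. We neither use nor
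reprove those constructions, nor the result on non-full sequences in
\cite[Theorem 2.20]{HLH}.

Section \ref{sec:zfc} begins with the splitting lemma and then treats finite and
infinite width in turn. Section \ref{sec:questions} records a case that our arguments
leave undecided.

\section{ZFC Results}\label{sec:zfc}

Suppose $A\subseteq\lambda$ is stationary and $C_\alpha\subseteq\alpha$ for each
$\alpha\in A$. We say that $\xi<\lambda$ \emph{splits}
$\langle C_\alpha\mid\alpha\in A\rangle$ if both of the following sets are stationary:
\[
A^+_\xi=\{\alpha\in A\setminus(\xi+1)\mid\xi\in C_\alpha\},\qquad
A^-_\xi=\{\alpha\in A\setminus(\xi+1)\mid\xi\notin C_\alpha\}.
\]
The next lemma is a standard diagonal intersection argument. Its closest relatives are
\cite[Claim 2.7]{HLH}, \cite[Lemma 3.2]{Rinot}, and the lemmas on amenable
$C$-sequences in \cite[Section 1]{BR}, which split a stationary set according to the
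element of $C_\alpha$ in a given position. Asking instead whether $\xi\in C_\alpha$
makes order types irrelevant.

\begin{lem}\label{lem:split}
Suppose $\mathcal{C}$ is a $\square(\lambda,<\kappa)$-sequence, $A\subseteq\lambda$ is
stationary, and $C_\alpha\in\mathcal{C}_\alpha$ for each $\alpha\in A$. Then some
$\xi<\lambda$ splits $\langle C_\alpha\mid\alpha\in A\rangle$.
\end{lem}

\begin{proof}
Otherwise, for each $\xi<\lambda$, exactly one of $A^+_\xi$ and $A^-_\xi$ is
non-stationary. Let $E_\xi$ be a club disjoint from that one, and let
$D=\{\xi<\lambda\mid A^+_\xi\text{ is stationary}\}$. Then $D\cap\alpha=C_\alpha$ for
every $\alpha\in A\cap\triangle_{\xi<\lambda}E_\xi$. There are unboundedly many such
$\alpha$, so $D$ is club in $\lambda$ and, by coherence, is a thread through
$\mathcal{C}$. This is a contradiction.
\end{proof}

\subsection{Finite width}

With finitely many clubs at each level, we can separate them one pair at a time.

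\begin{thm}\label{thm:finite}
Suppose $\square(\lambda,<\omega)$ holds. Then $\Refl(2,S)$ fails for every stationary
$S\subseteq\lambda$.
\end{thm}

\begin{proof}
Let $\mathcal{C}$ be a $\square(\lambda,<\omega)$-sequence. Shrinking $S$, we may fix
$n<\omega$ and write $\mathcal{C}_\alpha=\{C_{\alpha,i}\mid i<n\}$ for all
$\alpha\in S$. Start with $A=B=S$, and do the following for each pair
$(i,j)\in n\times n$ in turn. By Lemma \ref{lem:split}, choose $\xi=\xi_{i,j}$
splitting $\langle C_{\alpha,i}\mid\alpha\in A\rangle$. Shrink $B$ to a stationary
subset of $B\setminus(\xi+1)$ on which the statement ``$\xi\in C_{\beta,j}$'' has a
constant truth value. Replace $A$ by $A^-_\xi$ if this value is true, and by $A^+_\xi$
if it is false. After $n^2$ steps, we have stationary $A,B\subseteq S$ such that, for
all $\alpha\in A$, $\beta\in B$, and $i,j<n$, the sets $C_{\alpha,i}$ and $C_{\beta,j}$
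disagree at the ordinal $\xi_{i,j}<\min\{\alpha,\beta\}$.

Suppose $A$ and $B$ both reflect at $\delta$. Fix $C\in\mathcal{C}_\delta$,
$\alpha\in A\cap\acc(C)$, and $\beta\in B\cap\acc(C)$. By coherence, there are $i,j<n$
with $C\cap\alpha=C_{\alpha,i}$ and $C\cap\beta=C_{\beta,j}$. These two sets agree
below $\min\{\alpha,\beta\}$, which is a contradiction.
\end{proof}

This proves Theorem \ref{thm:HLH}(1), and with it the case $\kappa=\omega$ of Theorems
\ref{thm:HLH}(2) and \ref{thm:main}.

\subsection{Infinite width}

We can no longer shrink a stationary set once for every club. At points of large
cofinality, however, the clubs can be told apart by initial segments of a fixed
length, and we can split separately for each initial segment. This gives the rest of
Theorem \ref{thm:HLH}(2).

\begin{thm}\label{thm:high}
Suppose $\kappa<\lambda$ is uncountable and $\square(\lambda,<\kappa)$ holds. Then
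$\Refl(<\kappa,S)$ fails for every stationary $S\subseteq S^\lambda_{\geq\kappa}$.
\end{thm}

\begin{proof}
Let $\mathcal{C}$ be a $\square(\lambda,<\kappa)$-sequence. For $\beta\in S$, we have
$\cf(\beta)>\omega$ and $\cf(\beta)>|\mathcal{C}_\beta|$. Hence there is
$\alpha\in\bigcap_{C\in\mathcal{C}_\beta}\acc(C)$ so large that $C\mapsto C\cap\alpha$
is injective on $\mathcal{C}_\beta$. By Fodor's Lemma, we may shrink $S$ so that one
$\alpha$ works for all $\beta\in S$. For $t\in\mathcal{C}_\alpha$ and $\beta\in S$, let
$C^t_\beta$ be the unique $C\in\mathcal{C}_\beta$ with $C\cap\alpha=t$ if there is one,
and any member of $\mathcal{C}_\beta$ otherwise. By Lemma \ref{lem:split}, some
$\xi_t$ splits $\langle C^t_\beta\mid\beta\in S\rangle$. Call the two resulting
stationary sets $S^+_t$ and $S^-_t$.

Suppose the sets $S^+_t$ and $S^-_t$ for $t\in\mathcal{C}_\alpha$, of which there are
fewer than $\kappa$, all reflect at $\delta$. Fix $C\in\mathcal{C}_\delta$. Since
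$\acc(C)$ meets $S$, coherence gives $\alpha\in\acc(C)$, so $t=C\cap\alpha$ belongs to
$\mathcal{C}_\alpha$. For every $\beta\in S\cap\acc(C)$, we then have
$C\cap\beta=C^t_\beta$. Thus, $\acc(C)$ misses $S^-_t$ if $\xi_t\in C$ and misses
$S^+_t$ if $\xi_t\notin C$, which is a contradiction.
\end{proof}

We turn to Theorem \ref{thm:main}, whose proof does not use Theorem \ref{thm:high}.
We need a form of Kurepa's theorem on narrow trees \cite{Kurepa}. For completeness, we
derive it from Lemma \ref{lem:split} by the usual method of collecting side branches.

\begin{lem}\label{lem:antichain}
Suppose $\kappa<\lambda$ is infinite, $\mathcal{C}$ is a
$\square(\lambda,<\kappa)$-sequence, $A\subseteq\lambda$ is stationary, and
$t_\alpha\in\mathcal{C}_\alpha$ for each $\alpha\in A$. Then there is $B\subseteq A$ of
size $\kappa$ such that $t_{\alpha'}\cap\alpha\neq t_\alpha$ for all $\alpha<\alpha'$
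in $B$.
\end{lem}

\begin{proof}
For $\delta<\lambda$ and $s\subseteq\delta$, let
$A(\delta,s)=\{\alpha\in A\setminus\delta\mid t_\alpha\cap\delta=s\}$. If, for some
$\delta$, at least $\kappa$ of these sets are nonempty, then we obtain $B$ by choosing
one element from each of $\kappa$ of them. So assume that there is no such $\delta$.

By Lemma \ref{lem:split} and the regularity of $\lambda$, there is an increasing
sequence $\langle\delta_i\mid i\leq\kappa\rangle$ of ordinals below $\lambda$ such
that, whenever $i<\kappa$ and $A(\delta_i,s)$ is stationary, some $\xi<\delta_{i+1}$
splits $\langle t_\alpha\mid\alpha\in A(\delta_i,s)\rangle$. Let
$\delta=\delta_\kappa$, and fix $s$ such that $A(\delta,s)$ is stationary. For each
$i<\kappa$, the larger set $A(\delta_i,s\cap\delta_i)$ is stationary as well. It
therefore contains some $\alpha_i\geq\delta$ such that $t_{\alpha_i}$ agrees with $s$
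below $\delta_i$ but not below $\delta_{i+1}$. The sets $t_{\alpha_i}\cap\delta$ for
$i<\kappa$ are pairwise distinct, contrary to our assumption.
\end{proof}

The outline of the next proof comes from \cite[Theorem 2.18]{HLH}, which sorts clubs
$C$ by the value of $C\cap\alpha$. That value need not lie in $\mathcal{C}_\alpha$, and
this is why fullness is assumed there. Our change is to walk from $C$ down to $\alpha$
until we reach a club that accumulates at $\alpha$. Walks on ordinals, and the
characteristics of a walk that we record, are due to Todorcevic \cite{Tod87, Tod07}.
They have been applied to wide square sequences before, for example in
\cite{Raghavan, BR, TW}. Taking $\alpha$ of countable cofinality ensures that the
record has fewer than $\kappa$ possible values.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:finite}, we may assume that $\kappa$ is uncountable. Let
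$\mathcal{C}$ be a $\square(\lambda,<\kappa)$-sequence. Choose
$e_\gamma\in\mathcal{C}_\gamma$ for each limit $\gamma<\lambda$, and let
$e_{\gamma+1}=\{\gamma\}$ for all $\gamma<\lambda$. For each
$\alpha\in S^\lambda_\omega$, fix a countable cofinal set $L_\alpha\subseteq\alpha$,
and let $X_\alpha=\omega\times L_\alpha\times\mathcal{C}_\alpha$. Note that
$|X_\alpha|<\kappa$.

Suppose $\alpha\in S^\lambda_\omega$, $\beta>\alpha$ is a limit ordinal, and
$C\in\mathcal{C}_\beta$. The \emph{walk from $C$ to $\alpha$} starts with
$\gamma_0=\beta$ and $W_0=C$. As long as $W_k\cap\alpha$ is bounded in $\alpha$, it
continues with
\[
\gamma_{k+1}=\min(W_k\setminus\alpha),\qquad W_{k+1}=e_{\gamma_{k+1}}.
\]
Inductively, $W_k$ is cofinal in $\gamma_k\geq\alpha$. So, if $W_k\cap\alpha$ is
bounded in $\alpha$, then $\gamma_{k+1}$ is defined and
$\alpha\leq\gamma_{k+1}<\gamma_k$. The walk thus stops at some step $n<\omega$, with
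$W_n\cap\alpha$ unbounded in $\alpha$. Then $\gamma_n$ is a limit ordinal, and either
$\gamma_n=\alpha$ or $\alpha\in\acc(W_n)$. In both cases,
$W_n\cap\alpha\in\mathcal{C}_\alpha$. Let $\eta$ be the least element of $L_\alpha$
such that $W_k\cap\alpha\subseteq\eta$ for all $k<n$, and define the \emph{type} of $C$
at $\alpha$ by
\[
\tp_\alpha(C)=(n,\eta,W_n\cap\alpha)\in X_\alpha.
\]
The type depends only on $C\cap\alpha$ and $\min(C\setminus\alpha)$. In particular,
\begin{equation}\label{eq:stable}
\tp_\alpha(C\cap\beta')=\tp_\alpha(C)\quad\text{for all }
\beta'\in\acc(C)\setminus(\alpha+1).
\end{equation}

\begin{claim}\label{claim:cohere}
Suppose $\alpha<\alpha'$ are in $S^\lambda_\omega\cap\beta$, $C\in\mathcal{C}_\beta$,
$\tp_\alpha(C)=(n,\eta,t)$, and $\tp_{\alpha'}(C)=(n,\eta,t')$. Then $t'\cap\alpha=t$.
\end{claim}

\begin{proof}
Let $\langle W_k\mid k\leq n\rangle$ and $\langle W'_k\mid k\leq n\rangle$ be the walks
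from $C$ to $\alpha$ and to $\alpha'$. For $k<n$, we have
$W'_k\cap\alpha'\subseteq\eta$ and $\eta<\alpha$, so
$W'_k\setminus\alpha=W'_k\setminus\alpha'$. By induction, $W_k=W'_k$ for all $k\leq n$.
Hence $t=W_n\cap\alpha=t'\cap\alpha$.
\end{proof}

Now assume that $S\subseteq\lambda$ is stationary and $\Refl(<\kappa,S)$ holds. For
$\alpha\in S^\lambda_\omega$ and $x\in X_\alpha$, let
\[
S_{\alpha,x}=\{\beta\in S\setminus(\alpha+1)\mid
\tp_\alpha(C)\neq x\text{ for all }C\in\mathcal{C}_\beta\}.
\]

\begin{claim}\label{claim:popular}
For each $\alpha\in S^\lambda_\omega$, there is $x\in X_\alpha$ such that
$S_{\alpha,x}$ is non-stationary.
\end{claim}

\begin{proof}
Otherwise, since $|X_\alpha|<\kappa$, the sets $S_{\alpha,x}$ for $x\in X_\alpha$ all
reflect at some $\delta$, which must be greater than $\alpha$. Fix
$C\in\mathcal{C}_\delta$, and let $x=\tp_\alpha(C)$. By coherence and
\eqref{eq:stable}, $\acc(C)$ misses $S_{\alpha,x}$, which is a contradiction.
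\end{proof}

For each $\alpha\in S^\lambda_\omega$, let $x_\alpha=(n_\alpha,\eta_\alpha,t_\alpha)$
be given by Claim \ref{claim:popular}. Since $\eta_\alpha<\alpha$, Fodor's Lemma yields
a stationary $A\subseteq S^\lambda_\omega$ on which $(n_\alpha,\eta_\alpha)$ is
constant. Let $B\subseteq A$ be given by Lemma \ref{lem:antichain}. As
$|B|=\kappa<\lambda$, we can choose $\beta\in S$ above $\sup(B)$ and outside
$\bigcup_{\alpha\in B}S_{\alpha,x_\alpha}$. Then, for every $\alpha\in B$, some member
of $\mathcal{C}_\beta$ has type $x_\alpha$ at $\alpha$. Since
$|\mathcal{C}_\beta|<\kappa$, the same member works for two ordinals $\alpha<\alpha'$
in $B$. By Claim \ref{claim:cohere}, $t_{\alpha'}\cap\alpha=t_\alpha$, contradicting
the choice of $B$.
\end{proof}

Theorem \ref{thm:HLH}(3) is a special case of Theorem \ref{thm:main}, so all of
Theorem \ref{thm:HLH} is now proved. Taking $\kappa=\omega_1$ in Theorem
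\ref{thm:main} gives a negative answer to \cite[Question 2]{HLH}.

\begin{cor}
Suppose $\lambda\geq\omega_2$ and $\Refl(\aleph_0,S)$ holds for some stationary
$S\subseteq\lambda$. Then $\square(\lambda,\omega)$ fails. In particular,
$\square(\omega_2,\omega)$ and $\Refl(\aleph_0,S^{\omega_2}_\omega)$ are incompatible.
\end{cor}

\section{Open questions}\label{sec:questions}

Suppose $\kappa$ is infinite and $\kappa^+<\lambda$. By Theorem \ref{thm:main},
$\square(\lambda,\kappa)$ refutes $\Refl(\kappa,S)$ for every stationary
$S\subseteq\lambda$. The models of \cite{HLH} showing that $\kappa$ sets can be
necessary require $\kappa$ to be regular, and our arguments do not decide the singular
case.

\begin{question}
Suppose $\kappa$ is singular, $\kappa^+<\lambda$, and $\square(\lambda,\kappa)$ holds.
Can $\Refl(<\kappa,S)$ hold for some stationary $S\subseteq\lambda$?
\end{question}

\end{document}
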